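\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ein}{E_{\rm in}}
\newcommand{\Eout}{E_{\rm out}}
\begin{document}
\title{Infinite towers of vortex solutions in a piecewise parabolic
Mexican hat potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The axially symmetric vortices of the potential $(|\Psi|-1)^2$ are known in
closed form. We prove that the singly quantized one is the only vortex of its
circulation, whereas below each multiply quantized one there lie infinitely many
vortices without axial symmetry. Their energies accumulate at that of the
symmetric vortex, at a rate that we find exactly.
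\end{abstract}

\newpage
An isolated vortex of a complex order parameter is almost always sought in the
axially symmetric form
\be\label{U}
U=\psi(r)e^{in\phi}.
\ee
For the $|\Psi|^4$ potential, the question whether this ansatz misses any
solutions has a long history \cite{Br}. Among the solutions with finite potential
energy, those with $n=0$ are constants \cite{BMR} and those with $n=\pm1$ are
axially symmetric \cite{Mi}. Polygonal solutions of higher circulation were
proposed in \cite{OS}, and Chen, Liu, Wei and Yang \cite{CLWY} recently proved
that a solution without axial symmetry exists for at least one of the values
$n=8,9$. For $n=2,3$ the symmetric vortex is nondegenerate and has finitely many
unstable directions \cite{dP}. Explicit continuous families with $n=2,3$ exist in
the integrable complex sine-Gordon II model \cite{CSG}, whose gradient energy is
different.

The potential $V=(|\Psi|-1)^2$ was introduced by Theodorakis \cite{Th}. The free
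energy density $|\nabla\Psi|^2+V$ leads to the field equation
\be\label{fe}
\nabla^2\Psi=\Psi-\frac{\Psi}{|\Psi|},
\ee
which becomes linear under the ansatz of Eq.~\ref{U}. He obtained $\psi$ in closed
form for every $n$. In this paper we drop the ansatz and decide, for every $n$,
whether his solution is the only one.

By a vortex we mean a solution $\Psi\in H^1_{\rm loc}(\mathbb R^2,\mathbb C)$ of
Eq.~\ref{fe} for which $P=\int V\,d^2x$ is finite. We read $\Psi/|\Psi|$ as $0$ at
the zeros of $\Psi$, which will turn out to form a null set. Two vortices are
equivalent if they differ by an isometry of the plane, a constant phase and
possibly complex conjugation. We shall see that a vortex has a winding number $n$
at infinity, which we may take to be nonnegative, and that for $n\geq1$ its free
energy relative to the analytic solution,
\be\label{E}
E(\Psi)=\int d^2x\,\bigl[|\nabla\Psi|^2+V(\Psi)-|\nabla U|^2-V(U)\bigr],
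\ee
is an absolutely convergent integral.

The new solutions have the symmetry of a regular polygon with $m$ sides:
\be\label{sym}
\Psi(r,\phi+2\pi/m)=e^{2\pi in/m}\Psi(r,\phi),\qquad
\Psi(r,-\phi)=\overline{\Psi(r,\phi)}.
\ee
For $n\geq3$ we call $m$ admissible if it is even, $m\geq n$, and
\be\label{om}
\omega^2=\tfrac12\sqrt{(n^2-4)^2+16n^2m^2}-\tfrac12(n^2+4)-m^2
\ee
is positive. The last condition is the same as $(m^2-n^2)^2<(n^2-4)(n^2+m^2)$, so
$m=n$ is admissible for even $n$ and $m=n+1$ for odd $n$. For $n=2$ the admissible
value is $m=2$. Our result is the following.

{\it A vortex with $n=0$ is constant, and a vortex with $n=1$ is equivalent to
$U$. For every $n\geq2$ and every admissible $m$ there is an infinite sequence of
pairwise inequivalent vortices $\Psi_k$ of circulation $n$ that satisfy
Eq.~\ref{sym}, are not axially symmetric about any point, and have $E(\Psi_k)<0$.
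Their energies obey}
\be\label{main}
\lim_{k\to\infty}\frac{\ln|E(\Psi_k)|}{k}=-\frac{4\pi}{\omega}\quad(n\geq3),
\qquad
\lim_{k\to\infty}\frac{\ln|E(\Psi_k)|}{k^2}=-\frac{\pi^2}{2}\quad(n=2).
\ee

The statements for $n=0,1$ are the analogues of those in \cite{BMR,Mi}. The towers
for $n\geq2$ are caused by the kink of $V$ at $\Psi=0$. Perturbations
perpendicular to $U$ feel the attractive potential $-1/\psi$, which for $n\geq3$
has an inverse square singularity at the origin, and this gives $U$ infinitely
many unstable directions. The idea of combining an infinite instability with a
reflection symmetry to obtain infinitely many solutions was used by Corlette and
Wald \cite{CW} for harmonic maps between spheres, and the minimax scheme goes back
to Clark \cite{Cl,Ra}. Here the problem does not reduce to an ordinary
differential equation, the free energy is not smooth, and vortices may escape to
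infinity. We shall first study arbitrary vortices, then isolate a class of fields
from which no escape is possible, and finally compute the minimax levels of that
class and show that they are attained.

Let us fix some notation. We write $z=re^{i\phi}$, $t=\ln r$ and $\rho=|\Psi|$. A
dot denotes $\partial/\partial t$, the bracket $\av{\cdot}$ is the average over
$\phi$, $B_R$ is the disc $r<R$, and $C$ stands for various positive constants.
The solution of \cite{Th} has $0<\psi<1$ and satisfies
\be\label{ode}
\ddot\psi=(n^2+r^2-g)\psi,\qquad g=r^2/\psi.
\ee
For $n=1$ it is $\psi=1-\int_0^{\pi/2}e^{-r\cos s}\cos s\,ds$, which is increasing
and concave. For $n=2$ it is $\psi=1-4/r^2+2K_2(r)$, and for $n\geq3$ it behaves
like $r^2/(n^2-4)$ at the origin. Thus, as $t\to-\infty$,
\be\label{g}
g\to n^2-4\quad(n\geq3),\qquad |t|\,g\to4\quad(n=2).
\ee

We begin with the regularity of an arbitrary vortex. Being a tempered
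distribution, it satisfies $\Psi=Y*(\Psi/\rho)$, where $Y=K_0(r)/2\pi$ is positive
and has unit integral. Hence $\rho\leq1$, $\Psi\in W^{2,p}_{\rm loc}$ for all
finite $p$, and the $C^{1,1/2}$ norm of $\Psi$ is bounded by an absolute constant.
Since $P$ is finite, $\rho\to1$ at infinity. We also recall that the first and
second derivatives of an $H^2_{\rm loc}$ function vanish almost everywhere on its
zero set. When we pass to a limit in Eq.~\ref{fe}, it is therefore enough to
identify the nonlinear term where the limiting field is not zero.

To show that the zeros form a null set we use Weiss-type functions, as is done for
real fields in \cite{ST}. At almost every zero $\Psi$ is twice differentiable with
vanishing derivatives, so it suffices to exclude $\Psi=o(r^2)$ at the origin. Put
\[
A=\int_{B_r}(|\nabla\Psi|^2+\rho^2-2\rho),\qquad
H=\int_0^{2\pi}\rho^2d\phi,\qquad M=\int_{B_r}\rho .
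\]
Multiplying Eq.~\ref{fe} by $\bar\Psi$ and by $r\partial_r\bar\Psi$ we get
$\dot H=2A+2M$ and $\dot A=2\int|\dot\Psi|^2d\phi+2\int_{B_r}(\rho^2-2\rho)$. Hence
\be\label{weiss}
r^{2\gamma}\frac{d}{dt}\,\frac{A-\gamma H}{r^{2\gamma}}
=2\int_0^{2\pi}|\dot\Psi-\gamma\Psi|^2d\phi+2\int_{B_r}\rho^2+(2\gamma-4)M,
\ee
which is nonnegative for $\gamma\geq2$. If $\Psi=o(r^2)$, the case $\gamma=2$ gives
$A\geq2H\geq0$, and so $\dot H\geq2M$. It follows that
$M(r)\leq H(2r)\leq(6r^2)^{-1}\int_{B_{4r}}\rho^2=o(M(4r))$. Thus $M$ and $H$
vanish to infinite order, and Eq.~\ref{weiss} gives $A\geq\gamma H$ for every
$\gamma\geq2$. This forces $\Psi\equiv0$, which is not a vortex.

Next we determine the far field. With $G=2|\nabla\Psi|^2+V$, Eq.~\ref{fe} gives
\be\label{conv}
1-\rho^2=Y*G .
\ee
As $G$ is nonnegative and uniformly continuous, it tends to zero at infinity. The
Hopf differential $\Omega=4\,\partial_z\Psi\,\partial_z\bar\Psi$, familiar from the
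$|\Psi|^4$ theory \cite{BBH}, satisfies $\partial_{\bar z}\Omega=\partial_zV$.
Therefore
\be\label{hopf}
\Omega(z)=-\frac1\pi\,{\rm p.v.}\!\int\frac{V(z')}{(z-z')^2}\,d^2x' .
\ee
Indeed, the two sides differ by an entire function, the left one tends to zero,
and the right one is square integrable. Wherever $\Psi=\rho e^{i\Theta}\neq0$ we have
\be\label{polar}
\Omega=4(\partial_z\rho)^2+4\rho^2(\partial_z\Theta)^2,\qquad
|\nabla\Psi|^2\leq|\Omega|+2|\nabla\rho|^2 .
\ee
We claim that there are $\delta_0\in(0,1/2)$ and $C$, depending only on an upper
bound for $P$, such that
\be\label{decay}
|\nabla\Psi|^2+(1-\rho)+|\nabla\rho|\leq\frac{C}{[1+{\rm dist}(z,Z)]^{2}},
\qquad Z=\{\rho\leq1-\delta_0\}.
\ee

To prove this, let $D=\min(T,1+{\rm dist}(z,Z))$ with $T>1$, and let
$\Lambda=\sup D^2G$. Since $D(z)\leq D(z')(1+|z-z'|)$, Eq.~\ref{conv} gives
$1-\rho^2+|\nabla\rho^2|\leq C\Lambda/D^2$. Consider a point $z$ with $D\geq4$. On
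the disc of radius $D/2$ about $z$, the function $1-\rho$ is at most $\delta_0$,
its $L^3$ norm is at most $(\delta_0P)^{1/3}$, and
$1-\rho+|\nabla\rho|\leq C\Lambda/D(z)^2$. We split the integral in Eq.~\ref{hopf}
at $|z-z'|=1$ and at $|z-z'|=D/2$. The inner piece is controlled by $\nabla V$, the
middle one by H\"older's inequality, and the outer one by $P$. We obtain
\[
D^2|\Omega(z)|\leq C\bigl[\delta_0\Lambda+(\delta_0P)^{1/3}\Lambda+P\bigr].
\]
Interpolation with the $C^{1,1/2}$ bound also gives
$|\nabla\rho(z)|\leq C\delta_0^{1/3}$. By Eq.~\ref{polar} we then have
$D^2G\leq C+C\delta_0^{1/3}\Lambda$, and this holds trivially where $D<4$. For
small $\delta_0$ we conclude that $\Lambda\leq C$, and $T\to\infty$ yields
Eq.~\ref{decay}.

If $Z$ is empty, this argument shows that $\Psi$ is constant. Otherwise $P>0$ and
$Z\subset B_b$ for some $b$. Then $V+|\nabla V|=O(r^{-4})$, and splitting
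Eq.~\ref{hopf} at $|z'|=r/2$ gives $\Omega=-P/\pi z^2+O(r^{-3})$. Thus
\be\label{root}
(\partial_\phi\Theta+ir\partial_r\Theta)^2=-4z^2(\partial_z\Theta)^2=P/\pi+O(1/r).
\ee
Taking the square root and integrating around a large circle, we find
\be\label{far}
P=\pi n^2,\qquad \Psi=\rho e^{i(n\phi+\chi)},\qquad
1-\rho+|\nabla\rho|+|\nabla\chi|=O(r^{-2}),
\ee
with constants that depend only on $n$ and $b$. In particular a vortex with $n=0$
is constant, and the integrand of Eq.~\ref{E} is $O(r^{-3})$.

The case $n=1$ can now be settled by Mironescu's quotient method \cite{Mi}. Such a
vortex has a zero, which we place at the origin. By Eq.~\ref{ode}, $f=\Psi/\psi$
satisfies
\[
\ddot f+2(\dot\psi/\psi)\dot f+\partial_\phi^2f+f=g\,(f-f/|f|),
\]
and hence
\be
\frac{d}{dt}\av{|\dot f|^2-|\partial_\phi f|^2+|f|^2-g(|f|-1)^2}
=-4\frac{\dot\psi}{\psi}\av{|\dot f|^2}-\dot g\,\av{(|f|-1)^2}.
\ee
The average on the left vanishes at infinity, by Eq.~\ref{far}. It also vanishes
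at the origin, where $g$ and $\dot f$ tend to zero and $f$ tends in $C^1$ to a
combination of $e^{i\phi}$ and $e^{-i\phi}$. Since $\psi$ is increasing and
concave, $\dot\psi$ and $\dot g$ are positive. So $\dot f=0$, and Eq.~\ref{far}
shows that $\Psi$ equals $U$ up to a constant phase.

From now on $n\geq2$ and $m$ is admissible. Let $\cS$ be the set of vortices that
satisfy Eq.~\ref{sym} and have $e^{-in\phi}\Psi\to1$ at infinity, and let $\cS_c$
be its subset with $E=c$. We show that the sets $Z$ of all members of $\cS$ lie in
one disc. The reason is a parity obstruction, a related form of which is used in
\cite{CLWY}.

Suppose that $b=\max_Z|z|\to\infty$ along a sequence in $\cS$. Each point of $Z$
carries a fixed amount of potential energy in its neighbourhood, so $Z$ is covered
by a bounded number of unit discs. Along a subsequence, $Z/b$ converges to a
finite set of points $z_l$. This set is invariant under rotation by $2\pi/m$ and
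meets the unit circle. By Eq.~\ref{decay}, all the potential energy concentrates
at the $z_l$, in amounts $\pi p_l>0$ with $\sum p_l=n^2$. Away from these points
Eq.~\ref{hopf} gives $b^2\Omega(bz)\to-\sum p_l(z-z_l)^{-2}$. On a circle of radius
$\epsilon b$ about $bz_l$, in polar coordinates centred there, the left side of
Eq.~\ref{root} is therefore $p_l+O(\epsilon^2)+o(1)$. The winding number $n_l$ on
that circle must then satisfy $n_l^2=p_l$.

Let $n_0$ be the winding number at the origin, or zero if the origin is not one of
the $z_l$. Let $s_1$ and $s_2>0$ be the sums of $n_l$ and of $n_l^2$ over one point
from each of the other rotation orbits. Then $n=n_0+ms_1$ and $n^2=n_0^2+ms_2$, so
\be
s_2=s_1(2n-ms_1).
\ee
Since $m\geq n$, positivity forces $s_1=1$, and $s_2=2n-m$ is even. But $s_1$ and
$s_2$ have the same parity. This contradiction shows that Eq.~\ref{far} holds
uniformly on $\cS$. Consequently {\it $\cS$ is compact in $C^1_{\rm loc}$, and $E$
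is continuous on it.}

We now turn to the variational problem. Let $X_R$ be the space of fields that
satisfy Eq.~\ref{sym} and have $W=\Psi-U\in H^1_0(B_R)$, and let $X$ be the union
of the $X_R$. For a field in $X$ or in $\cS$ we write
\be
W=e^{in\phi}w,\qquad w=p+iq=\psi u=\sum_jw_j(r)e^{ijm\phi},
\ee
where $p$, $q$ and the coefficients $w_j=\psi u_j$ are real. The involution
$\sigma\Psi=e^{-i\pi n/m}\Psi(r,\phi+\pi/m)$ preserves $E$, and it multiplies $w_j$
by $(-1)^j$. We call a function of $\Psi$ odd if it changes sign under $\sigma$.
Using the field equation for $U$, we obtain
\be\label{EN}
E=\int d^2x\,\bigl[|\nabla W|^2+|W|^2-N\bigr],\qquad
N=2(\rho-\psi-p)=\frac{|w|^2-(\rho-\psi)^2}{\psi}.
\ee
For $|w|<\psi$ we also have $N=2q^2/(\rho+\psi+p)$, which lies between
$q^2/(\psi+|w|)$ and $q^2/(\psi-|w|)$. Treating $|w|\leq\psi/2$ and $|w|>\psi/2$
separately for the last bound, we find for all $w$ that
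\be\label{Nb}
0\leq N\leq4|w|,\qquad N\leq\frac{|w|^2}{\psi},\qquad
N\leq\frac{q^2}{\psi}+\frac{2|w|^3}{\psi^2}.
\ee

Let us cut the plane at a large radius $L$, to be fixed shortly. We put
$\mu_j=(n+jm)^2-n^2$, and note that $\mu_j\geq0$ for $j\neq-1$ because $m\geq n$.
Eq.~\ref{ode} gives the identity
\be\label{gs}
\dot w_j^2+\bigl[(n+jm)^2+r^2-g\bigr]w_j^2
=\psi^2(\dot u_j^2+\mu_ju_j^2)+\frac{d}{dt}(\psi\dot\psi u_j^2).
\ee
Hence $E=\Ein+\Eout$, where, with $a=\|W\|_{H^1(B_L)}$,
\begin{align}
\Ein&=a^2-\int_{B_L}N\,d^2x-2\pi\psi\dot\psi\av{|u|^2}\big|_{r=L},\label{in}\\
\Eout&=2\pi\int_{\ln L}^\infty\psi^2\Bigl[\av{|\dot u|^2}+\sum_j\mu_ju_j^2
+g\av{(|1+u|-1)^2}\Bigr]dt .
\end{align}

The outer part is positive when $u$ is small on every circle. To see this, put
$\Sigma=\sum(1+j^2)u_j^2$, so that $\sup_\phi|u|^2\leq4\Sigma$. Summing the inequality
\[
\mu_ju_j^2+\mu_{-j}u_{-j}^2\geq\tfrac12j^2m^2(u_j^2+u_{-j}^2)-4n^2(u_j+u_{-j})^2
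\]
over $j\geq1$ gives $\sum\mu_ju_j^2+8n^2\av{({\rm Re}\,u)^2}\geq\Sigma$. By
Eq.~\ref{Nb}, $({\rm Re}\,u)^2\leq2(|1+u|-1)^2+|u|^4/2$. With $\eta=1/(8n)$ we
therefore have
\be
\sum_j\mu_ju_j^2+16n^2\av{(|1+u|-1)^2}\geq\tfrac34\Sigma
\qquad\mbox{if }\av{|u|^2}\leq\eta^2.
\ee
Define $I=\sup_{r\geq L}\av{|u|^2}^{1/2}$ and
\[
J=\int_{\ln L}^\infty\av{|\dot u|^2+|\partial_\phi u|^2+|u|^2+r^2(|1+u|-1)^2}\,dt .
\]
We require $L\geq6n$, and $\psi\geq1/2$ for $r\geq L$. There are then constants
$c_*>0$ and $C$, independent of $L$, such that
\be\label{coer}
I^2\leq J,\qquad c_*J\leq\Eout\leq CJ\quad\mbox{if }I\leq\eta .
\ee

Consider a field in $X_R$, $R\geq L+2$, that solves Eq.~\ref{fe} for $L<r<R$ and
has $J\leq1$. Elliptic estimates bound its gradient for $r\geq L+1$, independently
of $L$ and $R$, while $\int_{r>L}(\rho-\psi)^2\leq2\pi J$. We can thus fix
$\kappa\in(0,\eta^2/4]$, independent of $L$ and $R$, such that these fields satisfy
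\be\label{nozero}
|\rho-\psi|\leq1/4\quad\mbox{for }r\geq L+1,\qquad\mbox{if }J\leq\kappa .
\ee
We now fix $L$ so large that all members of $\cS$ have $I\leq\eta$ and
$\Eout\leq c_*\kappa/2$. This is possible because Eq.~\ref{far} is uniform on
$\cS$. Constants may depend on $L$ from here on.

In the inner region we write $a^2=2\pi\sum\|w_j\|^2$, where
$\|w_j\|^2=\int[\dot w_j^2+((n+jm)^2+r^2)w_j^2]dt$ and the integrals run over
$t<\ln L$. For $j\neq-1$, Eq.~\ref{gs} gives
\be\label{Q}
Q_j\equiv\|w_j\|^2-\int gw_j^2\,dt-\psi\dot\psi u_j^2\big|_{r=L}
=\int\psi^2(\dot u_j^2+\mu_ju_j^2)\,dt\geq0 .
\ee
There is no contribution from the origin, because $g$ is bounded on $B_L$,
$n+jm\neq0$, and functions vanishing near the origin are dense in $H^1$. By
Eq.~\ref{g}, $\int_{-\infty}^t\psi^2dt'\leq C\psi^2$. An integration by parts then
gives the Hardy inequality $\int\psi^2u_j^2\leq C\int\psi^2\dot u_j^2+Cu_j(L)^2$,
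and so
\be\label{hardy}
\|w_j\|^2\leq C\,[\,Q_j+u_j(L)^2\,]\qquad(j\neq-1),
\ee
uniformly in $j$. Eqs.~\ref{Nb}, \ref{coer} and \ref{Q} also show that {\it a
field with $I\leq\eta$ and $E<0$ has $w_{-1}\not\equiv0$ on $B_L$.}

We can now exhibit an energy barrier against the escape of vortices. Distances
between fields will be measured in $L^2(B_L)$. Let $d(\Psi)$ be the distance from
the compact set $\cS_0$, which contains $U$, and let
\[
\cM=\{\Psi\in X:\ d\leq\delta,\ I\leq\eta,\ E\leq0\}.
\]
If $\delta\in(0,1)$ is small enough, then
\be\label{bar}
a\leq C,\qquad J\leq\kappa,\qquad I\leq\eta/2\qquad\mbox{on }\cM .
\ee
The first bound follows from $\Ein\leq0$ and the trace inequality, and the third
follows from the second. If the second failed for every $\delta$, there would be a
sequence with $d\to0$ and $\Ein\leq-c_*\kappa$. A subsequence would converge weakly
in $H^1(B_L)$ to a member of $\cS_0$. Since $\Ein$ is weakly lower semicontinuous,
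this member would have $\Eout=-\Ein\geq c_*\kappa$, contrary to the choice of $L$.
We fix such a $\delta$.

In order to use a gradient flow, we round off the kink. For $\tau>0$ we define on
$X_R$
\be
E_\tau=E-2\int_{B_R}\bigl(\sqrt{\rho^2+\tau^2}-\rho\bigr),\qquad
\|h\|_\tau^2=\|h\|^2_{L^2(B_L)}+\tau\|h\|^2_{H^1(B_R)} .
\ee
Note that $0\leq E-E_\tau\leq2\pi R^2\tau$. The gradient $\Gamma$ of $E_\tau$ with
respect to this norm is globally Lipschitz, and its flow commutes with $\sigma$. It
is given by
\be\label{grad}
(1-\nabla^2)\bigl(\Psi-\tfrac12\tau\Gamma\bigr)
=\frac{\Psi}{\sqrt{\rho^2+\tau^2}}+\tfrac12{\bf 1}_{B_L}\Gamma\qquad\mbox{in }B_R .
\ee
The norm has been chosen so that nearly critical fields become exact solutions
outside $B_L$ as $\tau\to0$. This leads to the following compactness property.
{\it Given $c\leq0$ and $\delta'>0$, there is $\beta>0$ such that, for every large
$R$ and all $\tau$ small enough in terms of $R$,}
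\be\label{PS}
\|\Gamma\|_\tau\geq\beta\quad\mbox{if }\ \Psi\in\cM\cap X_R,\quad|E-c|\leq\beta,
\quad{\rm dist}(\Psi,\cS_c)\geq\delta' .
\ee
The distance from an empty set is taken to be infinite.

Suppose that this is false. Then there are $\beta_i\to0$ and $R_i\to\infty$ for
which Eq.~\ref{PS} is violated with arbitrarily small $\tau$. At fixed $i$,
Eq.~\ref{grad} bounds $W-\tau\Gamma/2$ in $H^2(B_{R_i})$, while
$\|\tau\Gamma\|_{H^1}\leq\beta_i\sqrt\tau$. A subsequence thus converges strongly in
$H^1$ as $\tau\to0$. The limit $\Psi_i$ still satisfies the three conditions in
Eq.~\ref{PS}, with $\beta=\beta_i$. It solves $(1-\nabla^2)\Psi_i=S_i+F_i$ in
$B_{R_i}$, where $|S_i|\leq1$, $S_i=\Psi_i/|\Psi_i|$ away from the zeros, and $F_i$
is supported in $B_L$ with $L^2$ norm at most $\beta_i$. By Eq.~\ref{bar} the
$\Psi_i$ are bounded in $H^2_{\rm loc}$. A subsequence converges in $H^1_{\rm loc}$
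to a solution $\Psi$ of Eq.~\ref{fe} with $J\leq\kappa$. This is a vortex, and
Eq.~\ref{far} together with $J<\infty$ shows that it lies in $\cS$.

It remains to check that no energy is lost at infinity. By Eq.~\ref{nozero}, for
$r\geq L+1$ we can write $\Psi_i=\rho e^{i(n\phi+\chi)}$ with $\rho=\psi+v$ and
$|v|\leq1/4$. The functions $v$ and $\chi$ vanish for $r\geq R_i$, and $\chi$ is odd
in $\phi$, so that $\av{\chi^2}\leq\av{(\partial_\phi\chi)^2}$. The bound on $J$
controls $v$ and $\nabla\chi$ in $L^2$. For $r<R_i$ the field equation reads
\be
\nabla\cdot(\rho^2\nabla\chi)=-\frac{n}{r^2}\partial_\phi(\rho^2-\psi^2),\qquad
\Bigl(1-\nabla^2+\frac{n^2}{r^2}\Bigr)v
=-\rho\Bigl(\frac{2n}{r^2}\partial_\phi\chi+|\nabla\chi|^2\Bigr).
\ee
Let $\zeta_b$ be $0$ for $r<b$, $1$ for $r>b^2$, and linear in $\ln r$ in between.
Multiplying the first equation by $\zeta_b^2\chi$ and integrating gives
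$\int\zeta_b^2|\nabla\chi|^2\leq C/\ln b+C/b$. Multiplying the second by
$\zeta_{b^2}^2v$ then gives $\int\zeta_{b^2}^2(|\nabla v|^2+v^2)\leq C/\ln b$. The
region $r>b^4$ therefore contributes at most $C/\ln b$ to $J$ and to $\Eout$,
uniformly in $i$. Hence $E(\Psi)=\lim E(\Psi_i)=c$, which contradicts
${\rm dist}(\Psi_i,\cS_c)\geq\delta'$. This proves Eq.~\ref{PS}.

Let $\beta_0$ be the constant of Eq.~\ref{PS} for $c=0$ and $\delta'=\delta/2$, and
let $\epsilon_0=\beta_0\delta/4$. In the spirit of Gromoll and Meyer \cite{GM}, we
shall work in the $\sigma$-invariant subset $\cN$ of $\cM$ defined by
\be\label{trap}
E<0,\qquad I<\eta,\qquad
\max(d,\delta/2)+\frac{\max(E,-\epsilon_0)}{\beta_0}<\frac{3\delta}{4}.
\ee
The genus of a compact $\sigma$-invariant set is the least $k$ for which the set
admits an odd continuous map into $\mathbb R^k\setminus\{0\}$. We need three of its
standard properties \cite{Ra}. It does not decrease under continuous maps that
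commute with $\sigma$. It drops by at most one when we pass to the zero set of an
odd continuous real function. A sphere $S^{k-1}$ on which $\sigma$ is the antipodal
map has genus $k$. We define the levels
\be
E_k=\inf_{\cA}\,\max_{\cA}E,
\ee
where $\cA$ runs over the compact invariant sets of genus at least $k$ that lie in
$\cN\cap X_R$ for some $R$.

Let us calculate these levels. The unstable modes are $y=(w_1,w_{-1})$, which
contribute $\frac12(y_1-y_2)^2$ to $\av{q^2}$. They are governed by the quadratic
form
\be
K(g;y)=(n+m)^2y_1^2+(n-m)^2y_2^2-\tfrac12g\,(y_1-y_2)^2 .
\ee
For $n\geq3$ and $g=n^2-4$, one eigenvalue of $K$ is positive and the other is
$-\omega^2$, with $\omega$ given by Eq.~\ref{om}. In this case we let $\xi$ be a
unit eigenvector for $-\omega^2$, and we put $\lambda=\omega^2$. For $n=m=2$ we let
$\xi=(0,1)$ and $\lambda=2/|t|$. Here $K(g;\xi)=-g/2$, and
$K(g;y)\geq-16gy_2^2/(32-g)$ for small $g$. Fix $\theta\in(0,1/4)$. In both cases
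Eq.~\ref{g} provides $\alpha\in(0,1/2)$ and $t_0<0$ such that, for $t\leq t_0$,
\be\label{K}
r^2+K\Bigl(\frac{g}{1+\alpha};\xi\Bigr)\leq-(1-\theta)\lambda,\qquad
K\Bigl(\frac{g}{1-\alpha};y\Bigr)\geq-(1+\theta)\lambda\,(\xi\cdot y)^2 .
\ee
We may also assume that $\max\lambda\leq(1+\theta)\min\lambda$ on every interval
below $t_0$ on which $\int\sqrt\lambda\,dt\leq2\pi$. Let $T$ be large, and put
\be\label{nu}
\nu(T)=\frac1\pi\int_{-T}^0\sqrt\lambda\,dt=
\begin{cases}\omega T/\pi,&n\geq3,\\ 2\sqrt{2T}/\pi,&n=2.\end{cases}
\ee
The constants below may depend on $\theta$, but not on $T$.

For the upper bound, we take $k$ disjoint intervals in $[-T,t_0]$, each with
$\int\sqrt\lambda\,dt=\pi(1+2\theta)$. Let $h_i$ be the half sine wave of unit
height on the $i$th interval. Then
$\int\dot h_i^2\leq(1+\theta)(1+2\theta)^{-2}\int\lambda h_i^2$, and the factor here
is less than $1-\theta$. Consider the sphere of fields with
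\[
y=\epsilon\,e^{-2T}\xi\sum_{i=1}^kx_ih_i(t),\qquad\sum_{i=1}^k x_i^2=1,
\]
and no other modes. Since $\psi\geq r^2/C$ on $B_L$, a small $\epsilon$ independent
of $T$ ensures $|w|\leq\alpha\psi$, and hence $N\geq q^2/[(1+\alpha)\psi]$.
Eqs.~\ref{EN} and \ref{K} then give $E\leq-e^{-4T}/(CT)$. These fields have $I=0$
and $d\leq Ce^{-2T}$, so they lie in $\cN$. Thus
\be\label{up}
E_k\leq-\frac{e^{-4T}}{CT}\qquad\mbox{if }\ k\leq\frac{\nu(T)}{1+2\theta}-C .
\ee

The lower bound must hold for fields that are far from linear. We shall use the
fact that the nonlinearity matters only near $r=\sqrt a$. On $\cN$ we have
$0<a\leq C$. We put $r_\pm=T^{\pm1}\sqrt a$, so that $r_-<e^{t_0}$ for large $T$,
and we impose two sets of conditions. First, we divide $[-T,t_0]$ into the least
number of intervals with $\int\sqrt\lambda\,dt\leq\pi(1-2\theta)$, and require
$\xi\cdot y=0$ at all their endpoints. Second, we consider the two windows
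\be\label{win}
\ln r_-\leq t\leq\min(\ln r_+,t_0),\qquad t_0\leq t\leq\ln L .
\ee
We choose $\ell>0$ with $\ell^2\sup_{B_L}g\leq\pi^2/2$, divide each window into
$\lceil2\ell^{-1}\ln T\rceil$ equal intervals, and require $y=0$ at all their
endpoints. For large $T$ these intervals have length at most $\ell$. The first
window moves with the field, but $a$ is continuous and $\sigma$-invariant, so all
the conditions are odd and continuous. Their number is
$\nu(T)/(1-2\theta)+O(\ln T)$. Every set $\cA$ whose genus exceeds this number
contains a field that satisfies them all.

We claim that such a field has $r_-<e^{-T}$. Suppose the contrary. We use the first
bound of Eq.~\ref{Nb} for $r<r_-$, the second in the windows, and the third for
$r_+<r<e^{t_0}$. We also use Trudinger's inequality
$\|W\|_{L^s(B_L)}\leq C\sqrt s\,a$, valid for $s\geq2$ \cite{Tr}. With $s=T$ and
$s=3T$, H\"older's inequality gives
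\be\label{err}
\begin{split}
\int_{r<r_-}|w|\,d^2x&\leq C\sqrt T\,a\,r_-^{2-2/T}\leq\frac{Ca^2}{T^{3/2}},\\
\int_{r_+<r<L}\frac{|w|^3}{\psi^2}\,d^2x&\leq CT^{3/2}a^3\,r_+^{-2-2/T}
\leq\frac{Ca^2}{T^{1/2}} .
\end{split}
\ee
The remaining terms are quadratic. The modes with $|j|\neq1$ contribute at least
$2\pi Q_j$ each to $\Ein$. For the modes $y$ the boundary term in Eq.~\ref{in}
vanishes, and we apply Wirtinger's inequality between consecutive endpoints. In
the windows it gives $\int g|y|^2\leq\frac12\int|\dot y|^2$. Between the windows it
gives $(1+\theta)\int\lambda(\xi\cdot y)^2\leq\int|\dot y|^2$, because
$(1+\theta)(1-2\theta)<1$. By Eq.~\ref{K} we have there
\[
\int\tfrac12g\,(y_1-y_2)^2dt\leq(1-\alpha)
\int\bigl[|\dot y|^2+(n+m)^2y_1^2+(n-m)^2y_2^2\bigr]dt .
\]
Finally, $\Eout\geq c_*I^2\geq c_*\sum u_j(L)^2$. Collecting the terms and using
Eq.~\ref{hardy}, we get
\be
\begin{split}
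E&\geq2\pi\alpha\sum_{|j|=1}\|w_j\|^2+\sum_{|j|\neq1}\bigl[2\pi Q_j+c_*u_j(L)^2\bigr]
-\frac{Ca^2}{\sqrt T}\\
&\geq\Bigl(\frac1C-\frac{C}{\sqrt T}\Bigr)a^2 .
\end{split}
\ee
This is positive for large $T$, whereas $E<0$ on $\cN$. The claim follows.

The field thus has $a<T^2e^{-2T}$. A weighted geometric mean of the first two
bounds of Eq.~\ref{Nb} gives $N\leq C|w|^{2-\theta}r^{2\theta-2}$ on $B_L$. By the
H\"older and Sobolev inequalities, $E\geq\Ein\geq-Ca^{2-\theta}$. Therefore
\be\label{low}
E_k\geq-C\,(T^2e^{-2T})^{2-\theta}\qquad\mbox{if }\
k\geq\frac{\nu(T)}{1-2\theta}+C\ln T .
\ee
Since $\theta$ is arbitrary, Eqs.~\ref{up} and \ref{low} show that $E_k<0$ and that
\be\label{rate}
\ln|E_k|=-(4+o(1))\,T_k,\qquad\mbox{where }\nu(T_k)=k .
\ee
By Eq.~\ref{nu}, $T_k=\pi k/\omega$ for $n\geq3$ and $T_k=\pi^2k^2/8$ for $n=2$.
These are the rates of Eq.~\ref{main}.

We must still show that the levels belong to vortices. Let $k$ be so large that
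$c=E_k>-\epsilon_0$. We claim that {\it $\cS_c$ is not empty, and that it is
infinite if $E_{k+1}=E_k$.} If $\cS_c$ is empty, put $\delta'=1$. If $E_{k+1}=E_k$
and $\cS_c$ is finite, recall that its members have $w_{-1}\not\equiv0$ on $B_L$.
There is then a bounded $\varphi$ such that the odd function
$\Phi=\int_0^Lw_{-1}\varphi\,r\,dr$ does not vanish on $\cS_c$. The fields with
$\Phi=0$ keep some distance $2\delta'>0$ from $\cS_c$, and they cut a set of genus
at least $k$ out of any set of genus at least $k+1$. In either case, for every
$\epsilon>0$ there is a compact invariant set $\cA\subset\cN\cap X_R$ of genus at
least $k$ on which $E<c+\epsilon$ and ${\rm dist}(\cdot,\cS_c)\geq2\delta'$.

Take $\beta$ from Eq.~\ref{PS} for this $c$ and $\delta'$, and choose
\[
2\epsilon<\min(\beta,\ \beta\delta',\ -c,\ c+\epsilon_0).
\]
Then choose $\cA$, enlarge $R$, and take $\tau$ so small that Eq.~\ref{PS} holds for
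both $\beta$ and $\beta_0$, and that $2\pi R^2\tau<\epsilon/4$. Let $\zeta$ be a
Lipschitz function with values in $[0,1]$, equal to $0$ below $c-\epsilon$ and to
$1$ above $c-\epsilon/2$. We move $\cA$ along the vector field
$-\zeta(E_\tau)\Gamma$. A trajectory that moves at all has $|E_\tau-c|<\epsilon$,
and so $|E-c|<2\epsilon$.

No trajectory leaves $\cN$. Up to a first exit it lies in $\cM$, so the first two
conditions of Eq.~\ref{trap} remain strict, by Eq.~\ref{bar}. Wherever
$d\geq\delta/2$ we have $\|\Gamma\|_\tau\geq\beta_0$, so that
$\max(d,\delta/2)+E_\tau/\beta_0$ does not increase. The left side of the third
condition can therefore rise by at most $2\pi R^2\tau/\beta_0$. For small $\tau$
this is less than the margin by which that condition holds on the compact set
$\cA$.

As long as a moving trajectory is at distance at least $\delta'$ from $\cS_c$, it
loses at least $\beta$ of $E_\tau$ per unit length. Its length is then less than
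$2\epsilon/\beta<\delta'$, so it never comes closer. After a time
$2\epsilon/\beta^2$ all of $\cA$ has reached $E_\tau\leq c-\epsilon/2$, and hence
$E<c$. The genus has not decreased, which contradicts the definition of $E_k$ and
proves the claim.

Lastly, we count equivalence classes. Every member of $\cS$ has the centre of mass
of $V$ at the origin. One with $E<0$ contains the harmonic $e^{i(n-m)\phi}$, so it
is not axially symmetric about any point. An equivalence between two such members
fixes the origin and preserves the behaviour at infinity. By Eq.~\ref{sym} it has
the form $\Psi\mapsto e^{-in\phi_0}\Psi(r,\phi+\phi_0)$. It multiplies the real
function $w_{-1}$ by $e^{-im\phi_0}$, and so it is either the identity or $\sigma$.
For all large $k$ we can thus choose pairwise inequivalent $\Psi_k\in\cS_{E_k}$.
Together with Eq.~\ref{rate}, this completes the proof.

Different admissible values of $m$ give different towers, since $e^{i(n-m)\phi}$
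is the only harmonic of $\Psi_k$ whose index is smaller than $n$ in absolute value.
For large $n$ there are about $(\sqrt3-1)n/2$ towers. As examples, $n=3$, $m=4$ has
$\omega^2=(\sqrt{2329}-45)/2$, for which $|E(\Psi_k)|^{1/k}$ tends to about
$5\times10^{-5}$, while $n=m=4$ has $\omega^2=2\sqrt{265}-26$ and a limit of about
$7\times10^{-3}$. This geometric law is a classical, nonlinear counterpart of the
Efimov spectrum \cite{Ef}, which also comes from an inverse square attraction. For
$n=2$ the attraction is weaker by a logarithm, and the levels accumulate faster.

The analytic solutions of \cite{Th} therefore exhaust the vortices of a given
positive circulation exactly when $n=1$. For each $n\geq2$ the analytic vortex has
infinitely many unstable directions, to be compared with $2$ and $6$ for the
$|\Psi|^4$ vortices with $n=2$ and $3$ \cite{dP}, and its energy is the limit of
infinitely many lower vortex energies. We have not obtained the fields $\Psi_k$ in
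closed form, and we do not claim that they are stable or that there are no further
vortices.

\end{document}
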